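\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\G{\Gamma}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathcal{B}}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bilip}{Bilip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Haar Measure and Quasi-Isometries of Some Metabelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taback and Whyte classified the higher rank solvable Baumslag-Solitar
groups up to quasi-isometry, computed their quasi-isometry groups, and
proved them rigid. We give short, self-contained proofs of all three
theorems. For the classification, we regard $n$-adic Haar measure as a top
dimensional cycle, push it through the quasi-isometry, and look where its
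density is nearly maximal.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=(n_1,\dots,n_k)$ be a nonempty list of pairwise coprime integers
$n_i\ge2$. Put $A=\Z[\frac1{n_1\cdots n_k}]$, and for $h\in\Z^k$ write
$n^h=n_1^{h_1}\cdots n_k^{h_k}$. This paper concerns the metabelian group
$$\G(S)=\{x\mapsto n^hx+a \;:\; h\in\Z^k,\ a\in A\}.$$
In the generators $b(x)=x+1$ and $a_i(x)=x/n_i$ its defining relations are
$a_i^{-1}ba_i=b^{n_i}$ and $a_ia_j=a_ja_i$, so $k=1$ gives the solvable
Baumslag-Solitar groups. Another example is the upper triangular subgroup
$\G_n$ of $PSL_2(\Z[\frac1n])$. Its action by M\"obius transformations
identifies it with $\G(p_1^2,\dots,p_k^2)$, where the $p_i$ are the primes
dividing $n$.

The large scale geometry of these groups was determined by Farb and Mosher
\cite{FM,FM2} for $k=1$, and by Taback and Whyte \cite{TW} in general. The
proof in \cite{TW} rests on three substantial pieces of work: the
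Kleiner-Leeb splitting theorem for products of buildings \cite{KL}, the
Farb-Mosher theorems, and the Mosher-Sageev-Whyte theorem on quasi-actions
on trees \cite{MSW}.

The proofs below use none of these, and they include the case $k=1$. The
main simplification is that the classification needs neither a product
decomposition nor a boundary map. It can be read off from the image of a
single cycle.

\subsection{Statement of Results}

Together, the following statements cover Theorems 1.1--1.6 of \cite{TW}.

\begin{theorem}[Quasi-isometry classification]\label{thm:class}
The groups $\G(n_1,\dots,n_k)$ and $\G(m_1,\dots,m_l)$ are quasi-isometric
exactly when $k=l$ and the lists can be ordered so that every $m_i$ is a
rational power of $n_i$. In particular, $\G_n$ and $\G_m$ are
quasi-isometric exactly when $n$ and $m$ have the same prime divisors.
\end{theorem}

\begin{theorem}[Quasi-isometry group]\label{thm:qi}
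There is an isomorphism
$$QI(\G(S))\cong
\Bilip(\R)\times\Bilip(\Q_{n_1})\times\cdots\times\Bilip(\Q_{n_k}).$$
In particular, $QI(\G_n)\cong\Bilip(\R)\times\prod_{p\mid n}\Bilip(\Q_p)$.
\end{theorem}

Let $r_i$ be the least positive integer of which $n_i$ is a power, and let
$\G^\pm$ be the group generated by $\G(r_1,\dots,r_k)$ and $x\mapsto-x$.

\begin{theorem}[Rigidity]\label{thm:rigid}
A finitely generated group $G$ quasi-isometric to $\G(S)$ has a finite
normal subgroup $F$ such that $G/F$ embeds in $\G^\pm$ with finite index.
Hence $G/F$ is commensurable to $\G(S)$, and is a cocompact lattice in the
isometry group of the model space $X(r_1,\dots,r_k)$.
\end{theorem}

In \cite{TW} this isometry group is written
$\R\rtimes\prod_i Sim(\Q_{r_i})$; the reflection of $\R$ should be
understood as included.

\subsection{Outline of the Proofs}

The model space is $\R$ times a product of trees. The vertices of the
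product of trees are the \emph{boxes}, or products of balls, in
$\Omega=\prod\Q_{n_i}$. The first three steps prove Theorem
\ref{thm:class}, and the last two prove Theorems \ref{thm:qi} and
\ref{thm:rigid}.

\begin{itemize}
\item {\bf Quasi-isometries act on measures.} Top dimensional cycles are
finitely additive measures on $\Omega$. A quasi-isometry transports them by
a local formula with bounded integer coefficients.

\item {\bf Boxes and their volumes are preserved.} The formula yields a map
on boxes, which scales all volumes by roughly the same factor.

\item {\bf The image of Haar measure is somewhere a multiple of Haar
measure.} This follows from a maximum principle. The pigeonhole principle
then writes a power of each $m_j$ as a product of powers of the $n_i$.

\item {\bf Point masses go to point masses.} The resulting bijection
preserves the number of coordinates in which two points differ, so it is a
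product.

\item {\bf Averaging.} An invariant mean makes a quasi-action affine on
$\R$. The same maximum principle identifies the slopes.
\end{itemize}

\section{Preliminaries}

\subsection{Definitions and Notation}

A map $f$ of metric spaces is a \emph{$K$-quasi-isometry}, with
\emph{coarse inverse} $g$, if both maps send points at distance $d$ to
points at distance at most $Kd+K$, and $fg$ and $gf$ move points by at most
$K$. The group $QI(Y)$ consists of the quasi-isometries $Y\to Y$ modulo
bounded distance, and $\Bilip(Y)$ is the group of bilipschitz
homeomorphisms of $Y$.

A constant is \emph{uniform} if it depends only on $K$ and on the groups
involved. The letter $R$ denotes a uniform integer, which may increase from
line to line. Two points are \emph{near} if their distance is uniformly
bounded. We write $x\lesssim y$ if $x\le Cy$ with $C$ uniform, and
$x\asymp y$ if $x\lesssim y\lesssim x$.

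\subsection{Previous results}

Beyond elementary cellular homology, we assume only that solvable groups
are amenable, and that amenability and exponential growth are
quasi-isometry invariants of finitely generated groups. These facts are
used only in \S\ref{sec:rigid}. Several ideas, however, are borrowed.

\subsubsection{Baumslag-Solitar groups}
Recovering height from the stretching between horocycles, as in Lemma
\ref{lem:volume}, is an idea used in \cite{FM,TW}. Lemma \ref{lem:max} is
the ``measure linearity'' argument of Cooper and Pignataro \cite{CP} and of
Cooper's appendix to \cite{FM}. They apply it to bilipschitz maps of Cantor
sets. Our point is that it works for signed measures on a product, with no
underlying map. Amenability has been used to conjugate groups of
quasi-similarities into similarity groups by Dymarz and Xie \cite{DX}.

\subsubsection{Cycles and products of trees}
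Taback and Whyte push forward fundamental classes of hyperplanes, and
observe that a top cycle has constant coefficients along horocycles. We
apply their observation to all top cycles at once. The controlled chain
maps of Lemma \ref{lem:transfer} are standard \cite{G,KK}, and the link
between top cohomology of a building and functions on its boundary goes
back to Borel and Serre \cite{BS}. Lemma \ref{lem:atoms} is an elementary
relative of the support set method of Bestvina, Kleiner and Sageev
\cite{BKS} and Huang \cite{H}. General results on fiber preserving
quasi-isometries are given by Whyte \cite{W} and Margolis \cite{M}. The
main theorem of \cite{M} requires a base with at least three ends, which
here means $k=1$.

\section{The Geometric Models}

\subsection{The product of trees}

For an integer $m\ge2$ let $\Q_m=\prod_{p\mid m}\Q_p$ and
$\Z_m=\prod_{p\mid m}\Z_p$, with the ultrametric given by
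$|y|=\inf\{m^{-h}:y\in m^h\Z_m\}$. A \emph{ball of height} $h\in\Z$ is a
coset of $m^h\Z_m$. Its diameter and its Haar measure both equal $m^{-h}$,
and it is the disjoint union of $m$ balls of height $h+1$, its
\emph{children}. Joining each ball to its children gives a tree $T_m$.

A \emph{box} in $\Omega=\prod\Q_{n_i}$ is a product of balls
$B=B_1\times\dots\times B_k$. It has a height $h(B)\in\Z^k$ and a volume
$|B|=n^{-h(B)}$. An \emph{$i$-child} of $B$ is obtained by replacing $B_i$
with one of its children. The set $\B$ of boxes is the vertex set of
$\prod T_{n_i}$, and we give it the graph metric. Let $B^{+R}$ be the box
of height $h(B)-(R,\dots,R)$ containing $B$. For a nonempty compact open
set $E$, let $\hull E$ be the smallest box containing $E$.

If $d(B,D)\le R$, then $D\subset B^{+R}$, and $|D|/|B|$ belongs to a finite
set depending only on $R$ and $S$. Conversely, nested boxes of comparable
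volume are near each other.

\subsection{The geometric model of $\G(S)$}

The group $\G=\G(S)$ acts on $\R$ and on each $\Q_{n_i}$ by the same affine
formulas. Let $B_0=\prod\Z_{n_i}$. By coprimality, the boxes of height $h$
are the cosets of $n^hB_0$. The diagonal copy of $A$ is dense in $\Omega$
by the Chinese remainder theorem, and $A\cap B_0=\Z$. Thus $A\cap B$ is an
arithmetic progression with step $1/|B|$, and $\G$ acts simply transitively
on the pairs $(a,B)$ with $a\in A\cap B$.

Put $X=X(S)=\R\times\prod T_{n_i}$. Among the vertices of any cube of
$\prod T_{n_i}$ there is a smallest box $B$. Over the interior of that
cube, cut $\R$ at the points of $A\cap B$. Larger boxes give finer
subdivisions, so this makes $X$ a locally finite, contractible cell complex
of dimension $k+1$. The group $\G$ acts cellularly, and the $1$-skeleton is
its Cayley graph. We identify $\G$ with the set of vertices $(a,B)$, and
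write $\pi(a,B)=B$. The fibers of $\pi$ are the \emph{horocycles}.

The warped metric on $X$ gives the edges of $T_{n_i}$ length $\log n_i$ and
scales the $\R$ direction by $n^{-h}$, with $h$ extended linearly over
cubes. It is preserved by $\G$ and by $x\mapsto-x$. We work with the word
metric instead, and need only the following fact.
\begin{equation}\label{eq:near}
\parbox{0.85\textwidth}{A bound on the distance from $(a,B)$ to $(a',D)$ is
equivalent to a bound on both $d(B,D)$ and $|B|\,|a-a'|$.}
\end{equation}
Indeed, all three quantities are $\G$-invariant, and when $(a,B)=(0,B_0)$
either kind of bound leaves finitely many choices for $(a',D)$. For
$x\in\R$, let $[x,B]$ denote a vertex over $B$ whose real coordinate is
closest to $x$.

\subsection{Top dimensional cycles}

A \emph{charge} is a function $\mu:\B\to\R$ such that, for all $B$ and $i$,
the number $\mu(B)$ is the sum of the values of $\mu$ on the $i$-children
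of $B$. Examples are the Haar measure $\vol(B)=|B|$ and the point masses
$\delta_\xi$ for $\xi\in\Omega$.

\begin{lemma}[Cycles are charges]\label{lem:cycles}
The real cellular $(k+1)$-cycles of $X$, with infinite supports allowed,
correspond bijectively to charges.
\end{lemma}

\begin{proof}
Let $c(B)$ be the $k$-cube whose smallest vertex is $B$. The top cells are
the products $I\times c(B)$, where $I$ joins consecutive points of
$A\cap B$. Orient them as products, directing tree edges from child to
parent. The boundary of a chain vanishes on the faces $\{a\}\times c(B)$
exactly when the coefficient of $I\times c(B)$ is a number $\mu(B)$
independent of $I$. Every other $k$-cell lies over a $(k-1)$-cube, say with
smallest vertex $B$ and missing direction $i$. It is a face of one cell
over $c(B)$ and, with the opposite sign, of one cell over $c(D)$ for each
$i$-child $D$ of $B$. The cycle condition there is the equation defining a
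charge.
\end{proof}

\section{The Structure of Quasi-Isometries}

Fix a $K$-quasi-isometry $f$ from $\G=\G(n_1,\dots,n_k)$ to
$\G'=\G(m_1,\dots,m_l)$, with coarse inverse $g$. Objects belonging to
$\G'$ are marked with a prime. Whatever we prove for $f$ also holds
for $g$.

\begin{lemma}[Transport of charges]\label{lem:transfer}
We have $k=l$, and there are mutually inverse linear maps $f_*,g_*$ between
the two spaces of charges with the following property. For each $B'\in\B'$
and each vertex $v$ over $B'$ there is a formula
\begin{equation}\label{eq:local}
f_*\mu(B')=\pm\mu(D_1)\pm\dots\pm\mu(D_s),\qquad s\le R,
\end{equation}
valid for all $\mu$, in which every $D_j$ is within $R$ of $\pi g(v)$.
\end{lemma}

\begin{proof}
Extend $f$ to a map $f_\#$ of integral cellular chain complexes, by
induction on dimension, so that each cell $\sigma$ goes to a sum of
uniformly many signed cells near the images of its vertices. This is
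possible because, up to translation by $\G'$, the cycle
$f_\#\partial\sigma$ belongs to a fixed finite list, and each member of the
list bounds in the contractible complex $X'$. The same induction gives
$g_\#$, and chain homotopies from $g_\#f_\#$ and $f_\#g_\#$ to the identity
which send each cell to uniformly many cells near it. All these maps extend
to infinite real chains.

Since $X$ has no $(k+2)$-cells, $g_\#f_\#z=z$ for every $(k+1)$-cycle $z$.
Nonzero such cycles exist, so $l\ge k$, and by symmetry $l=k$. Lemma
\ref{lem:cycles} now turns $f_\#,g_\#$ into inverse maps $f_*,g_*$ on
charges. To obtain \eqref{eq:local}, compute the coefficient of $f_\#z$ on
a top cell over $c(B')$ containing $v$. Only cells near $g(v)$ contribute.
\end{proof}

\begin{lemma}[Horocycles go to horocycles]\label{lem:horo}
There are coarsely inverse quasi-isometries $\bar f:\B\to\B'$ and
$\bar g:\B'\to\B$, with uniform constants, such that $\pi f$ is near
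$\bar f\pi$ and $\pi g$ is near $\bar g\pi$.
\end{lemma}

\begin{proof}
Fix $B'$ and consider the function $u(\xi)=f_*\delta_\xi(B')$ on $\Omega$.
For any $v$ over $B'$, formula \eqref{eq:local} gives $u=\sum\pm1_{D_j}$
with each $D_j$ within $R$ of $P=\pi g(v)$. If $u$ were zero, then cutting
the $D_j$ into boxes of a common height would give $f_*\mu(B')=0$ for all
$\mu$, which is impossible because $f_*$ is onto. So the set $\{u\ne0\}$
lies in $P^{+R}$ and contains a box of height $h(P)+(R,\dots,R)$. Its hull
is therefore near $P$. This hull does not depend on $v$, and we call it
$\bar gB'$.

Define $\bar f$ in the same way. Adjacent boxes lie under adjacent
vertices, so $\bar f$ and $\bar g$ are coarsely Lipschitz. They are
coarsely inverse because $f$ and $g$ are.
\end{proof}

Thus the boxes in \eqref{eq:local} are near $\bar gB'$.

\begin{lemma}[Volumes are rescaled]\label{lem:volume}
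There is $\lambda>0$ such that $|B|\asymp\lambda|\bar fB|$ for all $B$.
Consequently $|\bar gB'|\asymp\lambda|B'|$ for all $B'$.
\end{lemma}

\begin{proof}
Let $f_B(x)$ be the real coordinate of $f[x,B]$, and put $B'=\bar fB$.
Applying \eqref{eq:near} to the images of consecutive vertices over $B$
gives
$$|B'|\,|f_B(x)-f_B(y)|\lesssim1+|B|\,|x-y|.$$
The corresponding bound holds for $g_{B'}$. Moreover
$|\bar gB'|\asymp|B|$, and $|B|\,|g_{B'}f_B(x)-x|\lesssim1$ because
$g[f_B(x),B']$ is near $[x,B]$. Hence
\begin{equation}\label{eq:fiber}
1+|\bar fB|\,|f_B(x)-f_B(y)|\asymp1+|B|\,|x-y|.
\end{equation}
If $B$ and $D$ are adjacent, then $[x,B]$ is near $[x,D]$, so
\begin{equation}\label{eq:adjacent}
\sup_x|f_B(x)-f_D(x)|\lesssim1/|\bar fB|.
\end{equation}
Therefore $\lambda=\limsup_{x\to\infty}|f_B(x)|/x$ is independent of $B$,
and \eqref{eq:fiber} gives $\lambda|\bar fB|\asymp|B|$.
\end{proof}

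The \emph{density} of a charge $\mu$ on a box $B$ is $\mu(B)/|B|$.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $\mu$ be a nonzero charge of bounded density. Suppose that the ratios
$\mu(D)/\mu(B)$, where $D$ is a child of $B$ and $\mu(B)\ne0$, take finitely
many values. Then there are a box $W$ and a constant $c\neq0$ such that
$\mu(B)=c|B|$ for all $B\subset W$.
\end{lemma}

\begin{proof}
Changing sign if necessary, assume the supremum $M$ of the density is
positive. The ratios of the density of a child to that of its parent also
take finitely many values, so they avoid some interval $(1,\theta)$ with
$\theta>1$. Choose $W$ with density $c>M/\theta$. A child of $W$ with
density greater than $c$ would have density at least $\theta c>M$, so there
is none. But for each $i$, the densities of the $i$-children average to
$c$. Hence every child has density $c$, and the argument repeats.
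\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $\mu=f_*\vol$, a nonzero charge on $\Omega'$. By \eqref{eq:local},
$$\mu(B')=q(B')\,|\bar gB'|,$$
where $q(B')=\sum\pm|D_j|/|\bar gB'|$ takes finitely many values. The
density of $\mu$ is bounded by Lemma \ref{lem:volume}. Its child to parent
ratios take finitely many values, since $\bar g$ sends adjacent boxes to
boxes near each other. So Lemma \ref{lem:max} provides $W$ and $c$.

Fix $j$ and take a chain $W=W_0\supset W_1\supset\cdots$ of successive
$j$-children. Then $q(W_t)\,|\bar gW_t|=c\,|W|\,m_j^{-t}$. The function
$q(W_t)$ is constant on some infinite set $J$ of indices, so
\begin{equation}\label{eq:power}
m_j^{\,t-s}=\frac{|\bar gW_s|}{|\bar gW_t|}
=n^{h(\bar gW_t)-h(\bar gW_s)}\qquad(s,t\in J).
\end{equation}
Thus a positive power of $m_j$ is a product of powers of the $n_i$. Choose
an $n_i$ which occurs in this product. By coprimality, all its prime
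factors divide $m_j$. By symmetry, a positive power of $n_i$ is a product
of powers of $m_1,\dots,m_k$, and only $m_j$ can occur in that product. So
each $m_j$ is a rational power of some $n_i$. Distinct $j$ give distinct
$i$, since the $m_j$ are coprime. As $k=l$, this is the required matching.

Conversely, replacing the entries of $S$ by positive integer powers
replaces $\G(S)$ by a subgroup of finite index. So matching lists give
commensurable groups.
\end{proof}

\subsection{Description of the quasi-isometry group}

We next apply $f_*$ to point masses. Put $\supp\mu=\{B\in\B:\mu(B)\ne0\}$.
Formula \eqref{eq:local}, for $f_*$ and for $g_*$, shows that
\begin{equation}\label{eq:support}
\supp f_*\mu\ \text{ and }\ \bar f(\supp\mu)\
\text{ are at Hausdorff distance at most }R.
\end{equation}

\begin{lemma}[Finitely many atoms]\label{lem:atoms}
For each $\xi\in\Omega$, the charge $\mu=f_*\delta_\xi$ is a finite linear
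combination of point masses.
\end{lemma}

\begin{proof}
The support of $\delta_\xi$ is an isometric copy of $\Z^k$. So by
\eqref{eq:support} there is $C$ such that $\supp\mu$ has at most $Cr^k$
boxes within distance $r\ge1$ of a base point.

A box in $\supp\mu$ has an $i$-child in $\supp\mu$ for every $i$. Hence, if
$\supp\mu$ contains $N$ boxes of height $h$, it contains $N$ sub-boxes of
them at each height $h'\ge h$ (in the coordinatewise order). Taking
$0\le h'_i-h_i<t$ gives $Nt^k\le C(kt+\text{const})^k$ for all $t$, so
$N\le Ck^k$.

Choose $h$ with $N$ maximal. At each height $h'\ge h$, the support then
consists of exactly one sub-box of each of these $N$ boxes, carrying the
same mass. These sub-boxes shrink to $N$ points. So $\mu$ agrees with a
combination of $N$ point masses on all boxes of height at least $h$, and by
additivity on all boxes.
\end{proof}

Let $O_\xi=\{B\ni\xi:h(B)\ge0\}$. This is a product of $k$ rays, one in
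each tree. Write $Y\prec Y'$ if $Y$ lies in a finite neighborhood of $Y'$,
with no uniformity required.

\begin{lemma}[Point masses are preserved]\label{lem:points}
There is a bijection $\phi:\Omega\to\Omega'$ such that $f_*\delta_\xi$ is a
nonzero multiple of $\delta_{\phi(\xi)}$. Moreover
$\bar fO_\xi\prec O_{\phi(\xi)}$ and $\bar gO_{\phi(\xi)}\prec O_\xi$.
\end{lemma}

\begin{proof}
We first show that every coordinate of the height is bounded below on
$\bar fO_\xi$. Consider the charge
$$\nu=\bigotimes_i(\delta_{\xi_i}-\delta_{\xi_i+1/n_i}).$$
Its support contains $O_\xi$ and consists of boxes of volume at most $1$.
By \eqref{eq:support} and Lemma \ref{lem:volume}, volume is bounded on
$\supp f_*\nu$. By Lemma \ref{lem:atoms}, $f_*\nu$ is a combination of
point masses lying in some box $P$. Let $B'\in\supp f_*\nu$. If
$B'_j\supset P_j$ for some $j$, we could enlarge $B'_j$ indefinitely
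without changing the mass, contradicting the bound on volume. Since $B'$
meets $P$, it follows that $B'\subset P$. The claim now follows from
\eqref{eq:support}. It holds equally for $\bar gO_\eta$, for any
$\eta\in\Omega'$.

Let $\eta$ be an atom of $f_*\delta_\xi$. All boxes of small enough
diameter containing $\eta$ belong to $\supp f_*\delta_\xi$, so
\eqref{eq:support} gives $\bar gO_\eta\prec\supp\delta_\xi$. Heights are
bounded below on $\bar gO_\eta$, so in fact $\bar gO_\eta\prec O_\xi$.

In the same way, any atom $\zeta$ of $g_*\delta_\eta$ satisfies
$\bar fO_\zeta\prec O_\eta$. Then $O_\zeta\prec O_\xi$, which forces
$\zeta=\xi$, because rays to distinct ends of a tree diverge. Thus
$g_*\delta_\eta$ is a nonzero multiple of $\delta_\xi$, and so
$f_*\delta_\xi$ is a nonzero multiple of $\delta_\eta$. Put
$\phi(\xi)=\eta$. The same construction for $g$ gives the inverse
of $\phi$.
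\end{proof}

\begin{lemma}[Product of bilipschitz maps]\label{lem:product}
After reordering the $m_i$, we have $\phi=\phi_1\times\dots\times\phi_k$
for bijections $\phi_i:\Q_{n_i}\to\Q_{m_i}$. There are also a bijection
$\phi_0:\R\to\R$ and numbers $\lambda_0,\dots,\lambda_k>0$ such that
$$|\phi_i(x)-\phi_i(y)|\asymp\lambda_i|x-y|\quad(0\le i\le k),
\qquad\lambda_0\lambda_1\cdots\lambda_k\asymp1,$$
and $f(a,B)$ is near $[\phi_0(a),\hull\phi(B)]$ for every vertex $(a,B)$.
\end{lemma}

\begin{proof}
Suppose $\xi$ and $\zeta$ have Hamming distance $e$, that is, they differ
in exactly $e$ coordinates. Large neighborhoods of $O_\xi$ and $O_\zeta$
intersect in a set at finite Hausdorff distance from a product of $k-e$
rays, which has growth of degree $k-e$. So by Lemma \ref{lem:points},
$\phi$ preserves Hamming distance.

The coordinate lines are the maximal sets of Hamming diameter $1$. After
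reordering, $\phi$ therefore maps the $i$th line through $0$ onto the $i$th
line through $\phi(0)$, by a bijection $\phi_i$. On such a line, the unique
point closest to a given point in Hamming distance is the one with the same
$i$th coordinate. Hence $\phi(\xi)_i=\phi_i(\xi_i)$ for all $\xi$.

Applying \eqref{eq:support} to $\delta_\xi$ for $\xi\in B$ gives
$\phi(B)\subset(\bar fB)^{+R}$. By Lemma \ref{lem:volume},
$$\prod_{i=1}^k\frac{\diam\phi_i(B_i)}{\diam B_i}\lesssim\frac1\lambda .$$
The balls $B_i$ vary independently, and the supremum of the $i$th factor is
the Lipschitz constant $\lambda_i$ of $\phi_i$. So
$\lambda_1\cdots\lambda_k\lesssim1/\lambda$. Likewise the Lipschitz
constants $\lambda_i'$ of the $\phi_i^{-1}$ satisfy
$\lambda'_1\cdots\lambda'_k\lesssim\lambda$. Since each
$\lambda_i\lambda_i'\ge1$, we get $\lambda_i\lambda_i'\asymp1$ and
$\lambda\lambda_1\cdots\lambda_k\asymp1$. This proves the estimates for
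$i\ge1$. It also shows that $\hull\phi(B)$ is a sub-box of $(\bar fB)^{+R}$
of comparable volume, so it is near $\bar fB$.

Finally, sum \eqref{eq:adjacent} along an increasing chain of boxes. Volume
at least doubles at each step, so $\sup|f_B-f_D|\lesssim\lambda/|B|$
whenever $B\subset D$. As $D$ increases to $\Omega$, the functions $f_D$
thus converge to a function $\phi_0$ with
$\sup|f_B-\phi_0|\lesssim1/|\bar fB|$ for all $B$. By \eqref{eq:near},
$f(a,B)$ is near $[\phi_0(a),\hull\phi(B)]$. Dividing \eqref{eq:fiber} by
$|\bar fB|$ and passing to the limit gives
$|\phi_0(x)-\phi_0(y)|\asymp\lambda|x-y|$. Such a map of $\R$ is bijective,
and we put $\lambda_0=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qi}]
To $(\phi_0,\phi)\in\Bilip(\R)\times\prod\Bilip(\Q_{n_i})$ associate the
map
$$(a,B)\mapsto[\phi_0(a),\hull\phi(B)].$$
The operation $B\mapsto\hull\phi(B)$ preserves inclusions and changes
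volumes by a bounded factor. By \eqref{eq:near}, the associated maps are
therefore coarsely Lipschitz and respect composition up to bounded
distance. This defines a homomorphism to $QI(\G)$.

Suppose $(\phi_0,\phi)$ lies in the kernel. Shrinking $B$ to a point shows
that $\phi$ is the identity. Also $|B|\,|\phi_0(a)-a|$ is bounded for
$a\in A\cap B$, and enlarging $B$ shows that $\phi_0$ fixes the dense set
$A$. So the homomorphism is injective.

Surjectivity follows from Lemma \ref{lem:product}, once we check that no
reordering occurs when $\G'=\G$. By coprimality, \eqref{eq:power} then says
that $h_j(\bar gW_t)-t$ is constant for $t\in J$. So the $j$th height of
$\hull\phi^{-1}(W_t)$, which is near $\bar gW_t$, is unbounded. Only the
$j$th ball of $W_t$ varies with $t$, so $\phi^{-1}$ takes the $j$th factor
to itself.

The statement for $\G_n$ follows because the metrics on $\Q_{p^2}=\Q_p$ are
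bilipschitz equivalent.
\end{proof}

\section{Rigidity}\label{sec:rigid}

The last theorem follows by averaging and a second use of the maximum
principle.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Conjugating left multiplication by a quasi-isometry $G\to\G$ gives
$K$-quasi-isometries $f_s$ of $\G$, for $s\in G$, with $K$ independent of
$s$. Uniform constants may now depend on this quasi-isometry, but not on
$s$. The maps $f_s$ define a homomorphism $G\to QI(\G)$, and they inherit
two properties from left multiplication.
\begin{itemize}
\item[(T)] For any vertices $v,w$ there is $s$ with $f_s(v)$ near $w$.
\item[(P)] The number of $s$ with $d(f_s(v),v)\le r$ is bounded in terms of
$r$, independently of $v$.
\end{itemize}
By Theorem \ref{thm:qi}, $G$ acts on $\Omega_0=\R$ and on each
$\Omega_i=\Q_{n_i}$. By Lemma \ref{lem:product}, $s$ scales distances in
$\Omega_i$ by some $\lambda_i(s)$ up to a uniform factor,
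$\prod_{i=0}^k\lambda_i(s)\asymp1$, and $f_s(a,B)$ is near
$[s(a),\hull sB]$.

\medskip\noindent{\bf Step 1: averaging.}
The group $G$ is amenable, so it has a right invariant mean $\mathfrak m$.
Since $\lambda_i(ts)\asymp\lambda_i(t)\lambda_i(s)$, the formula
$$\log\chi_i(s)=
\mathfrak m_t\bigl(\log\lambda_i(ts)-\log\lambda_i(t)\bigr)$$
defines a homomorphism $\chi_i:G\to\R_{>0}$ with $\chi_i\asymp\lambda_i$.
The homomorphism $\chi_0\chi_1\cdots\chi_k$ is bounded, hence trivial.

Let $E\subset\Omega_i$ be a bounded interval if $i=0$, or a compact open
set if $i\ge1$. Its Haar measure satisfies $|tE|\asymp\chi_i(t)|E|$, so we
may put
$$\mu_i(E)=\mathfrak m_t\bigl(|tE|/\chi_i(t)\bigr).$$
Then $\mu_i$ is finitely additive, $\mu_i(E)\asymp|E|$, and
$\mu_i(sE)=\chi_i(s)\mu_i(E)$. Signed $\mu_0$-length from $0$ is a
bilipschitz coordinate on $\R$, in which $s$ acts as an affine map
$\rho(s)$ of slope $\pm\chi_0(s)$.

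\medskip\noindent{\bf Step 2: the slopes.}
Fix $i\ge1$, and let $Z=\Z_{n_i}$. There is a uniform $e$ such that, for
every ball $U\subset\Omega_i$ and every $s$, the set $sU$ is a union of
balls of height $h(\hull sU)+e$. Indeed, $sU$ has diameter
$\asymp\chi_i(s)|U|$, and $s^{-1}$ has Lipschitz constant
$\asymp1/\chi_i(s)$. This has two consequences. The measures $|sU|$ lie in
$\{1,\dots,n_i^e\}\cdot n_i^{\Z}$, and only finitely many of the sets $sU$
have hull near $Z$.

Let $V$ be a child of a ball $U$. By (T) there is $s$ with $\hull sU$, and
hence $\hull sV$, near $Z$. So $\mu_i(V)/\mu_i(U)=\mu_i(sV)/\mu_i(sU)$
takes finitely many values. By Lemma \ref{lem:max}, $\mu_i$ is a multiple
of Haar measure on some ball $W$.

Given $s\in G$, take a ball $U\supset Z\cup sZ$. By (T), some $t$ moves $U$
near a very small ball in $W$, so that $tU\subset W$. Then
$$\chi_i(s)=\frac{\mu_i(tsZ)}{\mu_i(tZ)}=\frac{|tsZ|}{|tZ|}.$$
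Thus $\chi_i(G)$ is a group of rational numbers lying in finitely many
cosets of $n_i^{\Z}$. Each of its elements has a positive power in
$n_i^{\Z}$, and so belongs to $r_i^{\Z}$ by unique factorization.

The sides of $\hull sB_0$ have diameters $\asymp\chi_i(s)$, so by (T) the
image of $(\chi_1,\dots,\chi_k)$ has finite index in $\prod r_i^{\Z}$.
Since $\chi_0=(\chi_1\cdots\chi_k)^{-1}$, the slopes of $\rho(G)$ form a
finite index subgroup of the group of slopes of $\G^\pm$. Also, by
coprimality, $\chi_0(s)=1$ forces $\chi_i(s)=1$ for all $i$.

\medskip\noindent{\bf Step 3: the translations.}
Let $M$ consist of the $s\in G$ for which $\rho(s)$ is a translation. By
Step 2, its elements are uniformly bilipschitz on every $\Omega_i$. Let $H$
be generated by a finite symmetric set $E\subset M$, and choose a box
$P\subset\Omega$ containing $0$ and $s(0)$ for all $s\in E$. In $\Omega_i$,
for $i\ge1$, we have
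$$|ts(0)-t(0)|\lesssim\diam P_i\qquad(t\in H,\ s\in E).$$
The ultrametric inequality then gives $|t(0)|\lesssim\diam P_i$ for all
$t\in H$, with the same constant. So $\hull tP$ is near $P$. If moreover
$\rho(t)$ translates by at most $1/|P|$, then $f_t(0,P)$ is near $(0,P)$ by
\eqref{eq:near}. By (P), the number of such $t\in H$ is bounded
independently of $E$.

Taking $E\subset\ker\rho$, we see that $F=\ker\rho$ is finite. For general
$E$, we see that $\rho(H)$ is discrete. So the group of translations
$\rho(M)$ is locally cyclic. It is nontrivial, since $G/F$ has exponential
growth and so is not abelian.

\medskip\noindent{\bf Step 4: the embedding.}
Rescale the coordinate so that $\rho(M)\subset\Q$, and move the origin to
the fixed point of an element of $\rho(G)$ with slope $\alpha\ne1$. The
commutator of this element with any element $x\mapsto\beta x+a$ of
$\rho(G)$ is translation by $(\alpha-1)a$, so $a\in\Q$. Rescale again to
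clear the denominators of $a$ for a finite generating set. Now
$\rho(G)\subset\G^\pm$.

The nonzero subgroup $\rho(M)\subset A$ is invariant under multiplication
by all the slopes, among which is a negative power of $r_1\cdots r_k$. It
is therefore a nonzero ideal of $A$, and has finite index. The slopes also
have finite index, so $G/F\cong\rho(G)$ has finite index in $\G^\pm$.

Finally, $\G^\pm$ contains $\G(S)$ with finite index, and it acts
faithfully, properly and cocompactly by isometries on $X(r_1,\dots,r_k)$.
This gives the remaining assertions.
\end{proof}

\end{document}
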